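# The onset of faceting in the attractive lattice Calogero-Sutherland model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously where and how faceting sets in at low step density in the lattice Calogero-Sutherland model with attractive $1/d^2$ interaction. Let $T_0$ be the collapse temperature of the continuous model and $E_K$ the kink energy. Faceting begins exactly at $T_0$ if and only if $T_0/E_K$ does not exceed a threshold, which lies between 0.62 and 0.80. Below the threshold the jump in step density has an essential singularity. For $T_0/E_K\le0.62$ we obtain this jump up to a bounded factor.

---

The Calogero-Sutherland (CS) model [1] describes steps with $1/d^2$ interaction on a vicinal surface. With attraction it collapses below a temperature $T_0$, and Jayaprakash, Rottman and Saam proposed that a short distance cutoff turns the collapse into faceting with a tricritical point [2]. Le Goff, Barbier and Salanon introduced a lattice version and studied it by Transfer Matrix (TM) calculations on up to six steps [3]. For $T_0/E_K=0.20$, $0.60$ and $1.00$ their polynomial fits of the free energy indicated a faceting line ending at tricritical points $(p,T)=(0,T_0)$ and $(1,T_0)$, where $p$ is the step density.

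In this article we treat the same model in the thermodynamic limit, without approximation. We prove that the line ends at $T_0$ for the first two values of $T_0/E_K$, and that it does not for the third. We also show that the end point at $T_0$ is of infinite order, so that it is not an ordinary tricritical point.

Faceting of Si(113) [4] prompted renormalization group studies of continuous steps [5,6] and a study of bunching on the lattice [7], all aimed at long range repulsion with contact attraction. For *two* lines, it is known that a supercritical inverse square attraction binds on an exponentially large scale [8,9], and the related wetting problem has been treated rigorously [10]. Lässig's perturbative flow equations [5] do not depend on the number of lines, which suggests that this scale survives in the many step problem. For continuous steps, stability at $T_0$ is the Hardy inequality of Ref. [11]. We know of no earlier proof of the location or the law of the faceting transition on the lattice. Our proof uses the nearest neighbor product states of Jain and Khare [12], total positivity [13] and localization estimates of the Agmon and IMS type [14].

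The model of Ref. [3] has $N$ steps on a cylinder of circumference $L$. In each row $y$ their integer positions obey $h_{1,y}<\dots<h_{N,y}<h_{1,y}+L$, and

$$
{\cal H}=E_K\sum_{m,y}|h_{m,y+1}-h_{m,y}|+A\sum_{y}\sum_{m<m'}(h_{m',y}-h_{m,y})^{-2}. \tag{1}
$$

We have omitted the interaction with periodic images, which is $O(\ln L)$ per row and does not affect the free energy per site $F(p)$. We take $A<0$ and set

$$
q=e^{-E_K/T},\qquad b^2=\frac{2q}{(1-q)^2},\qquad a=\frac{|A|}{T}.
$$

The CS coupling is $g=-2a/b^2$, and $T_0$ is defined by $g=-1/2$. We write $\tau=T_0/E_K$, and $s=\sqrt{a/b^2-1/4}$ for $T\le T_0$. An isolated step has free energy $\beta=-T\ln[(1+q)/(1-q)]$.

Let $p_c$ be the largest density such that $F$ is linear on $[0,p_c]$. Thus $p_c>0$ means that the flat terrace coexists with the orientation $p_c$. Below, $c$ and $C$ are positive constants, and $X\asymp Y$ means $cY\le X\le CY$.

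Our result is that there is a number $\tau_*$, with $0.62<1/\ln5\le\tau_*<1/\ln(7/2)<0.80$, having the following properties.

**(i)** If $\tau\le\tau_*$, then $p_c>0$ for all $T<T_0$. At each $T>T_0$ one has $F(p)-\beta p\asymp p^3$, so that $p_c=0$. If $\tau<\tau_*$, this also holds at $T=T_0$.

**(ii)** If $\tau\le1/\ln5$, then as $T\uparrow T_0$

$$
p_c\asymp e^{-\pi/s},\qquad \beta-F'(0)\asymp e^{-2\pi/s}. \tag{2}
$$

For every $\tau<\tau_*$ one has $\ln(1/p_c)\asymp1/s$.

**(iii)** If $\tau>\tau_*$, there is $T'>T_0$ such that $p_c>0$ for all $T<T'$.

By the step-hole symmetry [3], the corresponding statements hold at $p=1$.

We begin with general properties of the TM. Its leading eigenvector is translation invariant, so it depends only on the terrace widths $d_m=h_{m+1}-h_m\ge1$, with $W=\sum_{m<N}d_m<L$. Remove a factor $e^{-\beta/T}$ per step. The kinks $\xi_1,\dots,\xi_N$ are then independent, with law $k(j)=\frac{1-q}{1+q}q^{|j|}$, variance $b^2$ and Fourier transform $\hat k(\theta)=[1+b^2(1-\cos\theta)]^{-1}$. The difference $\eta$ of two kinks has the law

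$$
P_j=\Big(\frac{1-q}{1+q}\Big)^2q^{|j|}\Big(|j|+\frac{1+q^2}{1-q^2}\Big).
$$

Let $E$ denote the average over kinks. Put $Ku({\bf d})=E\,u({\bf d}')$, with $d_m'=d_m+\xi_{m+1}-\xi_m$, and $S=\sum_{m<m'}(h_{m'}-h_m)^{-2}$. The largest eigenvalue is

$$
\Lambda_{N,L}=\max_u\frac{{\cal K}[u]}{{\cal U}[u]},\qquad {\cal K}[u]=\sum u\,Ku,\qquad {\cal U}[u]=\sum u^2e^{-aS}, \tag{3}
$$

where $u$ vanishes outside the allowed configurations. In Fourier variables, with $\theta_0=\theta_N=0$,

$$
{\cal K}[u]=\int|\hat u|^2\prod_{m=1}^N\hat k(\theta_m-\theta_{m-1}). \tag{4}
$$

We study $f(p)=(F-\beta p)/T=-\lim L^{-1}\ln\Lambda_{N,L}$, and write $\Lambda_N=\sup_L\Lambda_{N,L}$. A subscript 2 on ${\cal K}$ or ${\cal U}$ refers to $N=2$.

By Eqs. (3) and (4), $\Lambda_{N,L}$ decreases with $b^2$ and increases with $a$. Moreover, *$\ln\Lambda_{N,L}$ is jointly convex in $(b^2,a)$*. Indeed, $\Lambda_{N,L}^{1/2}$ is the norm of the map which multiplies by $e^{aS/2}$, Fourier transforms, and multiplies by $\prod\hat k^{1/2}$. At the point $(1-z)(b_1^2,a_1)+z(b_2^2,a_2)$, the arithmetic-geometric mean inequality gives $\hat k\le\hat k_1^{1-z}\hat k_2^{z}$. The three lines theorem in $z$ then gives the claim. Thus $f$ is concave in $(b^2,a)$, and it vanishes at $(0,0)$.

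We shall also join groups of steps. Let $\phi$ be a real function of $d_m$ and $w$ a function of the other widths. Let ${\cal K}^{(m)}[w]$ be Eq. (4) with $\theta_m=0$, which describes two independent groups. Then

$$
{\cal K}[w\phi]\ge{\cal K}^{(m)}[w]\;{\cal K}_2[\phi]. \tag{5}
$$

To see this, average the integrand over $\pm\theta_m$, using that $|\hat\phi|^2$ is even. Bound this average below by the geometric mean, and use

$$
[\hat k(\theta-\theta')\hat k(\theta+\theta')]^{1/2}\ge[1+b^2(1-\cos\theta\cos\theta')]^{-1}\ge\hat k(\theta)\hat k(\theta').
$$

Since the interaction is attractive, Eq. (5) gives $\Lambda_{N+N',L+L'}\ge P_0\Lambda_{N,L}\Lambda_{N',L'}$ and $\Lambda_{N+N'}\ge\Lambda_N\Lambda_{N'}\Lambda_2$. By the usual subadditivity argument, $f$ exists and is convex in $p$. A broad trial function shows that $\Lambda_2\ge1$, so the binding free energy per step is

$$
B\equiv-f'(0)=\lim_N\frac{\ln\Lambda_N}{N}=\sup_{N,L}\frac{\ln\Lambda_{N,L}}{N}\ge\ln\Lambda_2\ge0. \tag{6}
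$$

Finally, apply Eq. (5) to every terrace, with $\phi(d)=\sin(\pi d/n)$ for $0<d<n=\lfloor1/p\rfloor+1$. Jensen's inequality gives ${\cal K}_2[\phi]\ge\hat k(\pi/n)^2\sum\phi^2$, whence

$$
f(p)\le\pi^2b^2p^3. \tag{7}
$$

We now show that binding forces faceting. This needs proof, since bound steps could form a dilute gas of finite bunches. Suppose that there are $G$ and $\nu>0$ such that, for infinitely many $N$, all sufficiently large $L$ and every $m$,

$$
{\cal K}[v]\le(1-\nu)\Lambda_{N,L}\,{\cal U}[v]\quad\text{for all }v\ge0\text{ supported in }d_m>G. \tag{8}
$$

We claim that

$$
p_c\ge1/\bar d,\qquad \bar d=G+b\sqrt{2/\nu}. \tag{9}
$$

Inserting $\xi_m^2$ in ${\cal K}$ replaces one factor $\hat k$ in Eq. (4) by $-\hat k''\le b^2\hat k$. So if $\chi$ is a 1-Lipschitz function of one width, or of $W$, and $v\ge0$, then

$$
\tfrac12\sum v({\bf d})\,E\big[(\chi({\bf d}')-\chi({\bf d}))^2v({\bf d}')\big]\le2b^2{\cal K}[v]. \tag{10}
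$$

Let $u>0$ be the maximizer in Eq. (3), and let $\langle\cdot\rangle$ be the average with the weight $u^2e^{-aS}$, normalized to one. The eigenvalue equation and Eq. (10) give

$$
{\cal K}[\chi u]\ge\Lambda_{N,L}\big(\langle\chi^2\rangle-2b^2\big),\qquad{\cal U}[\chi u]=\langle\chi^2\rangle.
$$

For $\chi=(d_m-G)_+$, Eq. (8) yields $\langle\chi^2\rangle\le2b^2/\nu$. Hence $\langle d_m\rangle\le\bar d$ for all $m$. Next take $\chi=(L_1-W)_+$ with $L_1=\lceil(1+\epsilon)N\bar d\rceil$. Then $\langle\chi^2\rangle\ge(\epsilon N\bar d)^2$, so $\Lambda_{N,L_1}\ge\Lambda_{N,L}(1-O(N^{-2}))$. Letting $L$ and then $N$ tend to infinity gives $f(p)\le-Bp$ at $1/p=(1+\epsilon)\bar d$. Since $f$ is convex and $f\ge-Bp$, Eq. (9) follows.

To establish Eq. (8) we narrow the wide terrace. By reflection we may assume $m\le N-2$. Normalize ${\cal U}[v]=1$, put $w=(\sum_{d_m}v^2)^{1/2}$, and let $\phi$ be supported in $[1,G]$. The Cauchy-Schwarz inequality gives ${\cal K}[v]\le{\cal K}^{(m)}[w]$, and $w\phi$ is allowed in Eq. (3). Reducing $d_m$ to $x\le G$ increases $S$ by at least $x^{-2}+(x+d_{m+1})^{-2}-2G^{-2}$. With Eq. (5) we obtain

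$$
{\cal K}[v]\le\Lambda_{N,L}\frac{e^{2a/G^2}}{{\cal K}_2[\phi]}\sum_x\phi(x)^2e^{-a/x^2}\big\langle e^{-a/(x+d_{m+1})^2}\big\rangle_v, \tag{11}
$$

where $\langle\cdot\rangle_v$ has the weight $v^2e^{-aS}$. In particular, suppose that two steps bind, so that ${\cal K}_2[\phi]\ge e^{B_2}{\cal U}_2[\phi]$ with $B_2>0$. Then Eq. (8) holds with $1-\nu=e^{-B_2/2}$ for any $G\ge2\sqrt{a/B_2}$ that bounds the support of $\phi$.

Trial functions are easily estimated, because $\hat k^2\ge1-2b^2(1-\cos\theta)$ implies

$$
{\cal K}_2[\phi]\ge\sum\phi(d)^2-b^2\int\phi'(x)^2dx. \tag{12}
$$

The Hardy constant $1/4$ is sharp. Dilating a suitable smooth function therefore shows that any attraction with tail $a'/x^2$, $a'>b^2/4$, binds two steps. Hence $p_c>0$ for all $T<T_0$.

More generally, *$B>0$ implies $p_c>0$ whenever $|g|>1/3$*. By Eq. (6), there are infinitely many $N$ with $\Lambda_{N,L}>e^{B/2}\Lambda_{N-1}$ for large $L$. Fix a large $G_1\le G$ and distinguish two cases for $v$.

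If $d_{m+1}>G_1$ has $v$-probability at least $1/2$, take functions of $d_{m+1}$ with $\chi_1^2+\chi_2^2=1$ and slopes $O(1/G_1)$. Choose $\chi_2=0$ below $G_1/2$ and $\chi_2=1$ above $G_1$. By Eq. (10),

$$
(1-CG_1^{-2}){\cal K}[v]\le{\cal K}[\chi_1v]+{\cal K}[\chi_2v].
$$

In $\chi_2v$, step $m+1$ is isolated, and deleting it changes $S$ by $O(1/G_1)$. The Cauchy-Schwarz inequality over its position gives ${\cal K}[\chi_2v]\le e^{C/G_1}\Lambda_{N-1}{\cal U}[\chi_2v]$. We also have ${\cal U}[\chi_2v]\ge1/2$ and ${\cal K}[\chi_1v]\le\Lambda_{N,L}{\cal U}[\chi_1v]$. Thus Eq. (8) holds for such $v$ once $G_1$ is large.

Otherwise the average in Eq. (11) is at most $\frac12(1+e^{-a/(x+G_1)^2})$. The resulting attraction has tail $3a/2x^2$, which binds when $|g|>1/3$. Choosing first $\phi$ and then $G$ gives Eq. (8) in this case too.

We next need two explicit results on a pair of steps. The first concerns small $s>0$. Take $\phi(x)=\sqrt x\sin(\sigma\ln x)$ on $[1,G_0]$, with $\ln G_0=\pi/\sigma=\pi/s+M_0$. Then

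$$
\int\phi'^2=(\tfrac14+\sigma^2)\int\frac{\phi^2}{x^2},\qquad\int\frac{\phi^2}{x^2}=\frac{\pi}{2\sigma}.
$$

Since $|\sin(\sigma\ln x)|\le s\ln x$, both $\sum\phi^2/d^4$ and $\sum\phi^2/d^2-\int\phi^2/x^2$ are $O(s^2)$, uniformly in $M_0$. Equation (12) gives

$$
{\cal K}_2[\phi]-{\cal U}_2[\phi]\ge b^2(s^2-\sigma^2)\frac{\pi}{2\sigma}-Cs^2\ge b^2M_0s\sigma-Cs^2.
$$

This exceeds $s^2$ for a large fixed $M_0$ and small $s$. Also $\sum\phi^2\le s^2\sum d\ln^2(G_0/d)\le Cs^2G_0^2$, so we may take $B_2=cG_0^{-2}$. Equations (6) and (9) give, for every $\tau$,

$$
p_c\ge c\,e^{-\pi/s},\qquad B\ge c\,e^{-2\pi/s}. \tag{13}
$$

The second result is that two steps bind at $g=-1/2$ when $q=2/7$. Put $a_0=b^2/4$ and $\omega(t)=2-\sqrt{1+t}-\sqrt{(1-t)_+}-t^2/4$. Then

$$
Q(d)\equiv E\sqrt{(1+\eta/d)_+}=1-\frac{a_0}{d^2}-\sum_{j\ge1}P_j\,\omega(j/d). \tag{14}
$$

Take $\phi=\sqrt d\,(1-\ln d/\ln n)_+$. The cutoff costs $O(1/\ln n)$, so ${\cal K}_2[\phi]-{\cal U}_2[\phi]$ tends to $I=\sum_dd\,[Q(d)-e^{-a_0/d^2}]$ as $n\to\infty$.

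The Cauchy-Schwarz inequality for $\int_d^{d+j}x^{-1/2}dx$ gives $\sqrt{d(d+j)}\ge d+\frac j2-\frac j8\ln(1+j/d)$. Summing over $d$, with $\gamma_E$ Euler's constant, we find $\sum_dd\,\omega(j/d)\le\frac j4(2-\ln j!-\gamma_Ej)$. Hence

$$
4I\ge\sum_{j\ge1}jP_j(\ln j!+\gamma_Ej-2)-2a_0^2\sum_dd^{-3}.
$$

At $q=2/7$ one has $a_0=7/25$ and $P_j=5(45j+53)(2/7)^j/729$. The first nine terms of the sum over $j$, rounded down, are

$$
-0.2733,\ -0.0245,\ 0.1374,\ 0.1485,\ 0.1029,\ 0.0581,\ 0.0290,\ 0.0133,\ 0.0057.
$$

They add up to $0.1971$ and the later terms are positive, while the subtracted quantity is below $0.189$. So $I>0$, and $B>0$ at this point.

We come to the opposite bound, which must hold for arbitrarily many steps. Thanks to concavity it is enough to treat $q=1/5$, where $b^2=5/8$, $a_0=5/32$ and $P_j=(12|j|+13)5^{-|j|}/27$. We shall prove that, for small $s\ge0$,

$$
f(p)\ge c\,p^3-C\,p\,e^{-2\pi/s}, \tag{15}
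$$

the last term being absent at $s=0$. We use that $\Lambda_{N,L}\le\max e^{aS}K\psi/\psi$ for any positive $\psi$, and take $\psi=\prod_m\phi(d_m)$. Here $\phi$ vanishes for $d\le0$. For $d\ge1$ it is positive, increasing and log-concave, with polynomial growth. Define $\Phi(d)=E\phi(d+\xi)$, $\Psi(d)=E\phi(d+\eta)$ and

$$
\Gamma(d,d')=-\frac{{\rm Cov}\big(\Phi(d+\xi),\Phi(d'-\xi)\big)}{\Psi(d)\Psi(d')}.
$$

The many step problem reduces to three steps through the inequality

$$
K\psi\le\prod_{m=1}^{N-1}\Psi(d_m)\prod_{m=1}^{N-2}\big[1-\Gamma(d_m,d_{m+1})\big]. \tag{16}
$$

To prove it, let $J_1=1$, $J_{m+1}(x)=E[J_m(\xi)\phi(d_m+x-\xi)]$ and $Z_m=EJ_m(\xi)$. Then $Z_2=\Psi(d_1)$, $Z_N=K\psi$, and every $J_m$ is nondecreasing.

The ratio $J_m(x)/\Phi(d_{m-1}+x)$ is the mean of $J_{m-1}(z)$ under the weight $k(z)\phi(d_{m-1}+x-z)$. By log-concavity this weight increases with $x$ in the likelihood ratio order. The ratio is therefore nondecreasing in $x$, whereas $\Phi(d_m-x)$ is nonincreasing. Chebyshev's covariance inequality, with the weight $k(x)\Phi(d_{m-1}+x)$, gives

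$$
\frac{Z_{m+1}}{Z_m}=\frac{E[J_m(\xi)\Phi(d_m-\xi)]}{EJ_m(\xi)}\le\frac{E[\Phi(d_{m-1}+\xi)\Phi(d_m-\xi)]}{\Psi(d_{m-1})}.
$$

Multiplying over $m$ proves Eq. (16).

The factors $1-\Gamma$ will pay for all the attraction beyond nearest neighbors, because

$$
S\le\sum_md_m^{-2}+0.7\sum_m(d_md_{m+1})^{-1}. \tag{17}
$$

Indeed, split a run of $2r$ terraces into $r$ adjacent pairs. By convexity its inverse squared length is at most $(4r^3)^{-1}\sum(dd')^{-1}$, summed over these pairs. Each pair occurs in at most $r$ such runs, so these runs contribute $1/4r^2$ to the coefficient. For runs of $2r+1\ge5$ terraces, drop the last terrace. For three terraces use $(d+d'+d'')^{-2}\le\frac1{16}(1/dd'+1/d'd'')$, which contributes $1/8$. The total is $\pi^2/12-1/8<0.7$.

At $s=0$ we choose $\phi_0(1)=1.075$ and $\phi_0(d)=\sqrt d$ for $d\ge2$. We claim that, for all $d,d'\ge1$,

$$
\frac{\Psi_0(d)}{\phi_0(d)}\le e^{-a_0/d^2}-\frac c{d^4},\qquad\Gamma_0(d,d')\ge\frac{0.73\,a_0}{dd'}. \tag{18}
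$$

Consider the first inequality. We have $\sum_{j\ge1}P_j=7/27$ and $\sum_{j\ge1}(1+j)P_j=89/144$. The Cauchy-Schwarz inequality gives

$$
\Psi_0(1)\le1.075\cdot\tfrac{13}{27}+\big(\tfrac7{27}\cdot\tfrac{89}{144}\big)^{1/2}<0.918<0.919<1.075\,e^{-5/32}.
$$

For $d\ge2$, $\Psi_0(d)/\sqrt d=Q(d)+0.075P_{d-1}/\sqrt d$. The last term is below $0.18P_d$, as one checks directly for $d=2,3,4$ and from $P_{d-1}<5P_d$ for $d\ge5$.

In Eq. (14) the terms $j<d$ contribute at least $5P_1/64d^4$ to the sum, since $\omega(t)\ge5t^4/64$ on $[0,1]$. For $j=d+i$ with $i\ge1$ we have $\omega(j/d)\ge\omega(1+i/2)\ge-i^2/5$ and $P_j\le5^{-i}(1+i/3)P_d$. The terms $j\ge d$ thus contribute at least

$$
P_d\Big[\tfrac74-\sqrt2-\tfrac15\sum_{i\ge1}i^2(1+i/3)5^{-i}\Big]>0.181P_d.
$$

This proves the first inequality.

For the second, put $Y_d=\phi_0(d+\eta)/\sqrt d$, with $\eta=\xi+\xi'$ a sum of two independent kinks. Write

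$$
E[Y_d\,|\,\xi]=EY_d+\frac{\alpha_d}{2d}\,\xi+r_d(\xi),\qquad Er_d^2=\frac{a_0\rho_d^2}{d^2},
$$

where $r_d$ is orthogonal to $1$ and $\xi$, and $\alpha_d=dE[\eta Y_d]/b^2\ge0$. The Cauchy-Schwarz inequality gives

$$
\Gamma_0(d,d')\ge\frac{a_0}{dd'}\,\frac{\alpha_d\alpha_{d'}-\rho_d\rho_{d'}}{EY_d\,EY_{d'}}.
$$

When $\alpha\ge\rho\ge0$ and $\alpha'\ge\rho'\ge0$, one has $\alpha\alpha'-\rho\rho'\ge[(\alpha^2-\rho^2)(\alpha'^2-\rho'^2)]^{1/2}$. It therefore suffices to show $\alpha_d^2-\rho_d^2\ge0.73(EY_d)^2$ for each $d$. The functions $r_d(\xi)$ and $r_d(\xi')$ are orthogonal to each other and to $1,\xi,\xi'$. By Bessel's inequality, for any affine function $l$,

$$
\rho_d^2\le\frac{2d^2}{b^2}E\big[Y_d-l(\eta)\big]^2. \tag{19}
$$

For $d=1$ the best $l$ gives $\alpha_1^2-\rho_1^2\ge2\alpha_1^2-\frac{16}5{\rm Var}\,Y_1$. Keeping the terms $j\le6$ gives $\alpha_1>0.936$ and $EY_1>0.914$. Also $EY_1^2=1.075^2\cdot\frac{13}{27}+\frac{89}{144}<1.1745$. Hence $\alpha_1^2-\rho_1^2>0.66>0.73\,(0.918)^2$.

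For $d\ge2$ put $t=\eta/d$ and take $l=1+t/2$. Then

$$
2\alpha_d-\rho_d^2\ge\frac{2d^2}{b^2}E\big[2(1+t)Y_d-Y_d^2-(1+t/2)^2\big].
$$

First replace $Y_d$ by $\sqrt{(1+t)_+}$. The values of the bracket at $\pm t$ then add up to at least $t^2-t^4/16$. For $0\le t\le1$ this follows from $(1+t)^{3/2}+(1-t)^{3/2}\ge2+3t^2/4$. For $t\ge1$ it is the positivity of

$$
y(t)=2(1+t)^{3/2}+t^4/16-3t^2/2-t-3.
$$

Here $y(1)>0$. Moreover $y'>0$ on $[1,\infty)$, because $y'$ is convex there, $y'(5/3)>0.05$ and $0<y''(5/3)<0.01$.

As $\sum_{j\ge1}j^4P_j=53b^2/8$, the replacement gives the lower bound $2-53/64d^2$. Restoring the true value of $Y_d$ at $\eta=1-d$ lowers it by $\frac{16}5P_{d-1}(0.155625\,d-0.15\sqrt d)$. This is largest at $d=2$, where it is below $0.06$. Thus $\alpha_d^2-\rho_d^2\ge2\alpha_d-1-\rho_d^2>0.73$. Since $EY_d\le1$, Eq. (18) is proved.

For $s>0$ we take $\phi=\phi_0\zeta$, with $\zeta$ slowly varying. Fix a large $M$, let $s<\pi/2M$ be small, and put $\ln R=\pi/s-2M$. Define $\zeta(x)=\sin[s(\ln x+M)]$ on $[1,R]$, and continue it beyond $R$ with $\ell(x)=x\zeta'/\zeta$ held constant. Then $\ell$ is nonincreasing and $|\ell|\le1/M$.

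For $x\ge2$ the derivative $(\ln\phi)'=(\frac12+\ell)/x$ is positive and decreasing. The strict inequalities $\phi_0(2)/\phi_0(1)>\phi_0(3)/\phi_0(2)>1$ persist for large $M$. So $\phi$ is increasing and log-concave. For $d,d+j\ge1$ we also have

$$
\Big|\frac{\zeta(d+j)}{\zeta(d)}-1\Big|\le\frac{|j|(1+|j|)}{Md}. \tag{20}
$$

Multiplying $Y_d$ by $\zeta(d+\eta)/\zeta(d)$ thus changes it by $O(1/Md)$ in $L^2$ norm. The standard deviation of $Y_d$ is $O(1/d)$ and its mean is at least $P_0$. Hence $\Gamma\ge0.71a_0/dd'$ for large $M$.

For $4\le d\le R/2$, expand $\chi(x)=\sqrt{x/d}\,[\zeta(x)/\zeta(d)-1]$ about $x=d$. One has $\chi(d)=0$, $\chi''(d)=-s^2/d^2$ and $\chi''''=O(M^{-1}d^{-4})$ on $[d/2,3d/2]$. Odd orders vanish on averaging over $\eta$. The jumps $|\eta|>d/2$, and the cases $d<4$, are controlled by Eq. (20) and the exponential decay of $P_j$. Therefore, for all $d\le R/2$,

$$
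\frac{\Psi(d)}{\phi(d)}=\frac{\Psi_0(d)}{\phi_0(d)}-\frac{s^2b^2}{d^2}+O(M^{-1}d^{-4})\le e^{-a/d^2}.
$$

The last step uses $a=a_0+s^2b^2$ and the margin $c/d^4$ in Eq. (18), with $M$ fixed large enough. For $d>R/2$, log-concavity gives $\phi(d+j)\le\phi(d)e^{\kappa j}$ with $0\le\kappa\le1/d$. There $\Psi/\phi\le e^{-a/d^2+C/R^2}$.

Inserting these bounds in Eqs. (16) and (17) yields

$$
\ln\big(e^{aS}K\psi/\psi\big)\le\frac{CN}{R^2}-(0.71a_0-0.7a)\sum_m\frac1{d_md_{m+1}}.
$$

The coefficient $0.71a_0-0.7a$ stays above a positive constant for small $s$. By convexity the sum is at least $(N-2)^3/L^2$. This proves Eq. (15). For $s=0$ the same argument applies with $\phi_0$ and without the term $CN/R^2$.

We can now assemble the phase diagram. By Eq. (6), $B$ is convex and lower semicontinuous in $(b^2,a)$. On the line $a=b^2/4$ it therefore vanishes exactly on a closed interval $0\le b^2\le b_*^2$. This interval contains $5/8$ by Eq. (15). It does not contain $28/25$, the value at $q=2/7$. Since $b^2(T_0)$ is an increasing function of $\tau$, this defines $\tau_*$ with the stated bounds.

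Every point of the line with $0<b^2<b_*^2$ is a convex combination giving positive weight to $b^2=5/8$, the other end being $0$ or $b_*^2$. At these ends $f\ge0$, so concavity gives $f\ge cp^3$. If $\tau\le\tau_*$ and $T>T_0$, then $4a<b_*^2$ and $b^2>4a$. Decreasing $b^2$ to $4a$ lowers $f$, so again $f\ge cp^3$. Together with Eq. (7) and the faceting established below $T_0$, this proves (i).

If $\tau\le1/\ln5$ and $T<T_0$, then $b^2<5/8$. Concavity along the ray from the origin, on which $s$ is constant, extends Eq. (15) to this point. Consequently $B\le Ce^{-2\pi/s}$. Since $f(p_c)=-Bp_c\le0$, we also get $p_c\le Ce^{-\pi/s}$. With Eq. (13) this proves Eq. (2).

For $1/\ln5<\tau<\tau_*$, write $b^2=\frac58z+(1-z)b_*^2$. Our point is then a convex combination of $(b_*^2,b_*^2/4)$ and a point with $b^2=5/8$ and parameter $s_1=s\sqrt{8b^2/5z}$. As $z$ stays away from zero when $T\uparrow T_0$, we obtain $p_c\le Ce^{-\pi/s_1}\le Ce^{-c/s}$. This completes (ii).

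If $\tau>\tau_*$, then $B>0$ at $T_0$. By lower semicontinuity $B>0$ slightly above $T_0$, where still $|g|>1/3$. Hence $p_c>0$ there, which proves (iii).

Expanding $g(T)$ about $T_0$ turns Eq. (2) into

$$
p_c\asymp\exp\left[-\frac{2\pi}{\sqrt{\gamma\,(1-T/T_0)}}\right],\qquad\gamma=1+\frac{E_K}{T_0}\coth\frac{E_K}{2T_0}. \tag{21}
$$

This applies to the cases $T_0/E_K=0.20$ and $0.60$ of Ref. [3]. It excludes a Landau form $\beta p+a_2p^2+a_3p^3$ in which $a_2$ vanishes as a power of $T_0-T$ while $a_3$ stays positive, since that form gives a power law for $p_c$. The case $T_0/E_K=1.00$ falls under (iii), and there $(0,T_0)$ is not the end of the faceting line.

In conclusion, the collapse temperature of the continuous CS model is the exact onset of faceting on the lattice if and only if $T_0/E_K\le\tau_*$. For $T_0/E_K<\tau_*$ the cubic law for the free energy survives at $T_0$ itself, and the jump in step density opens with an essential singularity. We have not determined the exact value of $\tau_*$, nor proved the constant $\pi$ in Eq. (2) for $1/\ln5<\tau<\tau_*$. The instability near $p=1/2$ and the roughening transitions of the repulsive model reported in Ref. [3] are not addressed here.

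---

[1] B. Sutherland, J. Math. Phys. **12**, 246 (1971); Phys. Rev. A **4**, 2019 (1971).

[2] C. Jayaprakash, C. Rottman and W. F. Saam, Phys. Rev. B **30**, 6549 (1984).

[3] E. Le Goff, L. Barbier and B. Salanon, arXiv:cond-mat/0012253.

[4] S. Song and S. G. J. Mochrie, Phys. Rev. B **51**, 10068 (1995).

[5] M. Lässig, Phys. Rev. Lett. **77**, 526 (1996); arXiv:cond-mat/9602115.

[6] S. M. Bhattacharjee, Phys. Rev. Lett. **76**, 4568 (1996).

[7] V. B. Shenoy, S. Zhang and W. F. Saam, arXiv:cond-mat/9901153.

[8] K. M. Case, Phys. Rev. **80**, 797 (1950).

[9] R. Lipowsky and T. M. Nieuwenhuizen, J. Phys. A **21**, L89 (1988).

[10] P. Collet, F. Dunlop and T. Huillet, arXiv:1411.5130.

[11] M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev and J. Tidblom, arXiv:math/0608299, Theorem 2.5.

[12] S. R. Jain and A. Khare, arXiv:cond-mat/9904121.

[13] S. Karlin, *Total Positivity* (Stanford University Press, 1968).

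[14] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982); H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987).
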